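\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cfa}{[a_1,\ldots,a_n]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Snake graphs, continued fractions and parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}anak\c{c}\i\ and Schiffler proved that the numerator and the denominator of a positive continued fraction count the perfect matchings of two snake graphs. We derive this from the fact that a path has one perfect matching if it has an even number of vertices, and none otherwise. A snake graph consists of two paths joined by rungs, and the sets of rungs that occur in perfect matchings are exactly the objects counted by Euler's formula for the numerator. No recursion for matchings is needed.

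With weights, the same observation gives their continued fraction formula for quotients of cluster variables, without snake graph calculus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A snake graph is a chain of squares in the plane that grows to the north and to the east. Its perfect matchings index the terms in the Laurent expansion of a cluster variable from a surface \cite{P,MSW}. In \cite{CS}, \c{C}anak\c{c}\i\ and Schiffler attached a snake graph $\calg\cfa$ to each sequence of positive integers $a_1,\ldots,a_n$ and expressed its number $m(\calg\cfa)$ of perfect matchings through continued fractions. The purpose of this note is to give a simpler proof of their main theorem.

\begin{thmIntro}[{\cite[Theorem 3.4]{CS}}]\label{thmA}
For all positive integers $a_1,\ldots,a_n$,
\[\cfa=\frac{m(\calg\cfa)}{m(\calg[a_2,\ldots,a_n])},\]
and this fraction is in lowest terms.
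\end{thmIntro}

We regard $\calg\cfa$ as a ladder. It has two rails, joined by $a_1$ rungs of level~$1$, then $a_2$ rungs of level~$2$, and so on. The rungs of a perfect matching must leave gaps with an even number of vertices on both rails, and they determine the rest of the matching. The gaps are even exactly when the levels of these rungs are odd, even, odd, \dots, ending with the parity of $n$. Hence
\[m(\calg\cfa)=\sum a_{i_1}a_{i_2}\cdots a_{i_k},\]
summed over all such increasing sequences of levels. This sum is Euler's formula for the numerator of $\cfa$.

Because the argument lists the matchings, it also computes their weights. This gives the lift of Theorem~\ref{thmA} to cluster algebras, whose notation is recalled in section~\ref{sect cluster}.

\begin{thmIntro}[{\cite[Theorem 6.3]{CS}}]\label{thmB}
Let $\gamma$ be a generalized arc with snake graph $\calg\cfa$, and let $\gamma'$ correspond to the subgraph $\calg[a_2,\ldots,a_n]$. Then
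\[\frac{x_\gamma}{x_{\gamma'}}=[L_1,\ldots,L_n],\]
and the Laurent polynomials $x_\gamma$ and $x_{\gamma'}$ are relatively prime.
\end{thmIntro}

We obtain slightly more, namely that $x_\gamma$ and $x_{\gamma'}$ generate the unit ideal of the ring of Laurent polynomials.

The earlier proofs of Theorem~\ref{thmA} known to us are recursive. The one in \cite{CS} counts the matchings of a zigzag by one induction and then removes zigzags by a second, following chains of forced edges. The shortest route has been to add one tile at a time, carrying along two matching numbers that are updated by one of two rules, and then to identify the resulting product of $2\times2$ matrices with the continued fraction. This recursion appears in Propp's paper \cite[Section~4]{P}, with weights in \cite{MW}, and in terms of fence posets in the recent treatments \cite{AL,P2}. A version with one matrix for each $a_i$ is in \cite{MOSZ}. Our proof dispenses with the recursion, and so with the auxiliary counts, the case analysis of matchings and the matrices. It works in one fixed graph and is the same for every shape. It also shows what the coefficient $a_i$ counts. For Theorem~\ref{thmB}, it replaces the grafting identity of snake graph calculus on which \cite{CS} relies.

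Several related ideas are older. The case $n=1$ of our bijection, in which the matchings of a zigzag correspond to its rungs, underlies \cite[Proposition~6.2]{CS}, which is taken from \cite{CF}. That $m(\calg\cfa)$ equals a weighted count on a straight snake graph with rung weights $a_i$ is a special case of the results of \cite{MOSZ}. Euler's formula was interpreted by tilings in \cite{BSQ} and by matchings of caterpillar trees in \cite{H}, and caterpillars were related to perfect matchings of chains of squares in \cite{LY}. Our contribution is the parity argument on the two rails, which we have not seen used for this purpose.

Section~\ref{sect prel} contains the definitions and Euler's formula. We prove Theorem~\ref{thmA} in section~\ref{sect main} and Theorem~\ref{thmB} in section~\ref{sect cluster}. Only definitions are taken from \cite{CS}.

\section{Preliminaries}\label{sect prel}

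\subsection{Snake graphs}
Place unit squares $G_1,\ldots,G_d$, called \emph{tiles}, in the plane, each directly above or directly to the right of the one before. Their corners and sides form a \emph{snake graph}. Let $e_0$ be the south side of $G_1$, let $e_j$ be the common side of $G_j$ and $G_{j+1}$ for $0<j<d$, and let $e_d$ be the north or the east side of $G_d$. For $d=0$ the graph is the single edge $e_0$. A \emph{perfect matching} is a set of edges that covers each vertex exactly once.

A \emph{sign function} gives the south and east sides of each tile one sign, and its north and west sides the other. Following \cite{CS}, we let $\calg\cfa$ be the snake graph, with a choice of $e_d$, in which the signs of $e_0,\ldots,e_d$ form maximal constant runs of lengths $a_1,\ldots,a_n$. For the empty sequence we take the empty graph, which has one perfect matching.

We call $e_0,\ldots,e_d$ the \emph{rungs}, and we say that the $a_i$ rungs of the $i$-th run have \emph{level} $i$. Since $e_{j-1}$ is the south or west side of $G_j$, and $e_j$ is its north or east side, the definition says:
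\begin{equation}\label{eq level}
\parbox{0.8\textwidth}{$e_{j-1}$ and $e_j$ are adjacent sides of $G_j$ if they have the same level, and opposite sides if the level rises by one.}
\end{equation}

\subsection{Continued fractions}
As usual, $[z_1]=z_1$ and $[z_1,\ldots,z_n]=z_1+1/[z_2,\ldots,z_n]$. Given $n\ge0$, call a possibly empty sequence of integers $(i_1,\ldots,i_k)$ \emph{alternating} if
\[0=i_0<i_1<\cdots<i_k<i_{k+1}=n+1\]
and all $k+1$ differences $i_{h+1}-i_h$ are odd. Euler's \emph{continuant} is
\[K(z_1,\ldots,z_n)=\sum_{(i_1,\ldots,i_k)\text{ alternating}} z_{i_1}\cdots z_{i_k}.\]
Thus $K(\,)=1$, $K(z_1)=z_1$ and $K(z_1,z_2)=z_1z_2+1$. The next lemma is classical, see \cite{E} or \cite[Section~6.7]{GKP}.

\begin{lem}\label{lem euler}
Let $z_1,\ldots,z_n$ be positive integers, or nonzero Laurent polynomials with nonnegative integer coefficients. Then
\[[z_1,\ldots,z_n]=\frac{K(z_1,\ldots,z_n)}{K(z_2,\ldots,z_n)},\]
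and these two continuants generate the unit ideal.
\end{lem}

\begin{proof}
This is clear for $n=1$. For $n\ge2$, either $i_1=1$ or $i_1\ge3$, so
\[K(z_1,\ldots,z_n)=z_1K(z_2,\ldots,z_n)+K(z_3,\ldots,z_n).\]
Hence the quotient obeys the recursion that defines the continued fraction, and the ideal is the same as for $z_2,\ldots,z_n$.
\end{proof}

\section{The perfect matchings of a snake graph}\label{sect main}

Erase the rungs of $\calg\cfa$, keeping their ends. We first describe what is left; see Figure~\ref{fig}.

\begin{lem}\label{lem rails}
The remaining graph consists of two disjoint paths, the \emph{rails}, and the rungs join one rail to the other in order. If the vertices of a rail are numbered $1,\ldots,q$ starting from $e_0$, then each rung of level $i$ meets it at a position $\equiv i\pmod 2$, and $q\equiv n\pmod 2$.
\end{lem}

\begin{proof}
The rails start at the two ends of $e_0$, which has level $1$. The tile $G_j$ extends them from the ends of $e_{j-1}$ to the ends of $e_j$. By \eqref{eq level}, each rail gains one vertex if the level rises, and otherwise one rail gains two vertices and the other none. The rails stop at $e_d$, which has level $n$.
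\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35,every node/.style={font=\small}]
\draw[very thick] (0,0)--(0,1)--(2,1)--(2,2)--(4,2);
\draw[very thick] (1,0)--(3,0)--(3,1)--(4,1);
\begin{scope}[red,thick,dashed]
\draw (0,0)--node[below]{$e_0$}(1,0);
\draw (1,0)--node[left]{$e_1$}(1,1);
\draw (2,0)--node[left]{$e_2$}(2,1);
\draw (2,1)--node[below]{$e_3$}(3,1);
\draw (3,1)--node[left]{$e_4$}(3,2);
\draw (4,1)--node[right]{$e_5$}(4,2);
\end{scope}
\foreach \x/\y/\p in {0/0/1,0/1/2,1/1/3,2/1/4,2/2/5,3/2/6,4/2/7}
 {\fill (\x,\y) circle (1.5pt); \node[above left] at (\x,\y) {$\p$};}
\foreach \x/\y/\p in {1/0/1,2/0/2,3/0/3,3/1/4,4/1/5}
 {\fill (\x,\y) circle (1.5pt); \node[below right] at (\x,\y) {$\p$};}
\end{tikzpicture}
\caption{The rails (solid) and rungs (dashed) of $\calg[2,3,1]$. The rungs have levels $1,1,2,2,2,3$.}\label{fig}
\end{figure}

\begin{thm}\label{thm main}
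Sending a perfect matching of $\calg\cfa$ to the set of its rungs is a bijection onto the sets of rungs whose levels, listed in order, form an alternating sequence.
\end{thm}

\begin{proof}
Take any set of rungs, with levels $i_1\le\cdots\le i_k$. Let it meet a rail with $q$ vertices at the positions $p_1\le\cdots\le p_k$. Put $i_0=p_0=0$, $i_{k+1}=n+1$ and $p_{k+1}=q+1$.

To complete the set to a perfect matching by rail edges we need, on each rail, that the $p_h$ are distinct and that the $p_{h+1}-p_h-1$ vertices in each gap are matched along the rail. This is possible if and only if all differences $p_{h+1}-p_h$ are odd, and then in exactly one way. By Lemma~\ref{lem rails}, $p_h\equiv i_h\pmod2$ for $0\le h\le k+1$. So on either rail the condition is that all differences $i_{h+1}-i_h$ are odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
An alternating sequence $(i_1,\ldots,i_k)$ is the sequence of levels of $a_{i_1}\cdots a_{i_k}$ sets of rungs. Hence $m(\calg\cfa)=K(a_1,\ldots,a_n)$, and likewise for $a_2,\ldots,a_n$. Now apply Lemma~\ref{lem euler}.
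\end{proof}

\begin{example}
For $n=3$ the alternating sequences are $(1)$, $(3)$ and $(1,2,3)$. So the rungs of a perfect matching in Figure~\ref{fig} are one of $e_0,e_1$ alone, or $e_5$ alone, or one rung of each level. This gives $2+1+2\cdot3\cdot1=9$ matchings. For $n=2$ we have the empty sequence and $(1,2)$, so $m(\calg[3,1])=1+3\cdot1=4$. Indeed $[2,3,1]=9/4$.
\end{example}

\section{Weights and cluster variables}\label{sect cluster}

We now prove Theorem~\ref{thmB}. The only further step is to move the weights of the rail edges onto the rungs.

\subsection{Labeled snake graphs}
We use the setting of \cite[Section~6]{CS}. Let $T$ be a triangulation of a marked surface without self-folded triangles. Its arcs have the initial cluster variables $x_1,\ldots,x_N$ as weights, and boundary segments have weight $1$. We work in $\mathbb{Z}[x_1^{\pm1},\ldots,x_N^{\pm1}]$.

Let $\gamma$ be a generalized arc, that is, an arc which may cross itself. Suppose that it crosses the arcs $\tau_1,\ldots,\tau_d$ of $T$, of weights $t_1,\ldots,t_d$, and passes through the triangles $\Delta_0,\ldots,\Delta_d$. Its snake graph $\calg=\calg\cfa$ has $d$ tiles and carries edge weights $x(e)$. The south and west sides of $G_j$ have the weights of the sides of $\Delta_{j-1}$ other than $\tau_j$. Its north and east sides have the weights of the sides of $\Delta_j$ other than $\tau_j$. For $0<j<d$, the rung $e_j$ corresponds to the side of $\Delta_j$ other than $\tau_j$ and $\tau_{j+1}$. All we need is the following consequence, which also defines $t_0$ and $t_{d+1}$:
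\begin{equation}\label{eq weights}
\parbox{0.8\textwidth}{the rail edge on the south or west of $G_j$ has weight $t_{j-1}$, and the rail edge on the north or east of $G_j$ has weight $t_{j+1}$.}
\end{equation}

Put $\ell_i=a_1+\cdots+a_i$ and $b_i=t_{\ell_i}$ for $0\le i\le n$. For $1\le r\le s\le n$, let $\calg_{r,s}$ be the part of $\calg$ from the first rung of level $r$ to the last rung of level $s$. It is a possibly reflected copy of $\calg[a_r,\ldots,a_s]$, and its tiles are the $G_j$ with $\ell_{r-1}<j<\ell_s$. Write $\calh_i=\calg_{i,i}$ and
\[x(\calg_{r,s})=\Bigl(\prod_{\ell_{r-1}<j<\ell_s}t_j\Bigr)^{-1}\sum_P\,\prod_{e\in P}x(e),\]
where $P$ runs over the perfect matchings of $\calg_{r,s}$. The elements in Theorem~\ref{thmB} are $x_\gamma=x(\calg_{1,n})$ and $x_{\gamma'}=x(\calg_{2,n})$, with $x_{\gamma'}=b_1$ if $n=1$. For arcs without self-crossings they are the corresponding cluster variables, by the expansion formula of \cite{MSW}.

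\begin{definition}\label{def L}
Define Laurent monomials $c_i$ by $c_1=b_0$ and $c_ic_{i+1}=b_i^2$, and let
\[L_i=\frac{c_i}{b_{i-1}b_i}\,x(\calh_i).\]
\end{definition}

Explicitly, $c_i=b_0b_2^2b_4^2\cdots b_{i-1}^2/(b_1^2b_3^2\cdots b_{i-2}^2)$ for odd $i$, and $c_i=b_1^2b_3^2\cdots b_{i-1}^2/(b_0b_2^2b_4^2\cdots b_{i-2}^2)$ for even $i$. So these are the $L_i$ of \cite[Definition~6.1]{CS}.

\subsection{Moving the weights to the rungs}
We apply a gauge transformation, a standard device for weighted matchings. Since the rails are disjoint paths, we can choose Laurent monomials $g(v)$, one vertex after another, so that the products $g(e)=g(u)g(v)$ over the edges $e=uv$ satisfy
\[g(e_0)=t_1,\qquad g(e)=x(e)\ \text{ for every rail edge $e$}.\]

\begin{lem}\label{lem gauge}
If $e_j$ has level $i$, then $g(e_j)=t_jt_{j+1}/c_i$.
\end{lem}

\begin{proof}
This holds for $j=0$ because $c_1=t_0$. Assume it for $e_{j-1}$, of level $i$. Both pairs of opposite sides of $G_j$ cover its four corners, so they have the same product of values of $g$. If $e_j$ has level $i$, then by \eqref{eq level} and \eqref{eq weights} this reads $g(e_{j-1})\,t_{j+1}=g(e_j)\,t_{j-1}$, so $g(e_j)=t_jt_{j+1}/c_i$. If $e_j$ has level $i+1$, it reads $g(e_{j-1})\,g(e_j)=t_{j-1}t_{j+1}$. In this case $t_j=b_i$, so $g(e_j)=c_it_{j+1}/t_j=t_jt_{j+1}/c_{i+1}$.
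\end{proof}

\begin{prop}\label{prop weighted}
For $1\le r\le s\le n$,
\[x(\calg_{r,s})=\frac{b_{r-1}b_r\cdots b_s}{c_r\cdots c_s}\,K(L_r,\ldots,L_s).\]
\end{prop}

\begin{proof}
Let $A_i$ be the sum of $x(e)/g(e)$ over the rungs of level $i$. The weight of a perfect matching of $\calg_{r,s}$ is $\prod_{v\in\calg_{r,s}}g(v)$ times the product of $x(e)/g(e)$ over its rungs. By Theorem~\ref{thm main}, these weights add up to
\[K(A_r,\ldots,A_s)\prod_{v\in\calg_{r,s}}g(v).\]
The vertices of $\calg_{r,s}$ are partitioned among $\calh_r,\ldots,\calh_s$. Those of $\calh_i$ are covered once each by its first rung $e_{\ell_{i-1}}$ together with the north or east rail edges of its tiles. By Lemma~\ref{lem gauge} and \eqref{eq weights}, they contribute $t_{\ell_{i-1}}t_{\ell_{i-1}+1}\cdots t_{\ell_i}/c_i$ to the product. Dividing by the $t_j$ with $\ell_{r-1}<j<\ell_s$ gives the stated formula with $A_i$ in place of $L_i$. Its case $r=s=i$, compared with Definition~\ref{def L}, shows that $A_i=L_i$.
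\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\mu=b_1\cdots b_n/(c_2\cdots c_n)$. Since $c_1=b_0$, Proposition~\ref{prop weighted} gives
\[x_\gamma=\mu\,K(L_1,\ldots,L_n),\qquad x_{\gamma'}=\mu\,K(L_2,\ldots,L_n),\]
where for $n=1$ the second equation is the convention $x_{\gamma'}=b_1$. The Laurent monomial $\mu$ is a unit. By Lemma~\ref{lem euler}, $x_\gamma/x_{\gamma'}=[L_1,\ldots,L_n]$, and $x_\gamma$ and $x_{\gamma'}$ generate the unit ideal. In particular they are relatively prime.
\end{proof}

\begin{remark}
In \cite{CS}, coprimality is deduced from Theorem~\ref{thmA} by counting the terms of a common divisor. That step needs care, since a divisor may have negative coefficients: $1-x+x^2$ divides $1+x^3$. The argument above avoids this point.
\end{remark}

\end{document}
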